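\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bam}{\overline m}
\newcommand{\bh}{\overline h}
\newcommand{\tU}{\widetilde U}
\newcommand{\tK}{\widetilde K}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}

\title[Dobrushin states on intervals of arbitrary length]
{Dobrushin states in the $\phi^4_1$ model\\ on intervals of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Gibbs measure of a double well potential with opposite phases prescribed at the ends of an interval. For every length of the interval, and without symmetry assumptions, we determine the law of the first interface up to an error, in total variation, of the order of the temperature $\epsilon$. We deduce a complete classification of the scalings in which the interface is localized. For even potentials they stop at a logarithmic length, while wells of different curvature pin an interface near one endpoint however long the interval is. In the scaling of Bertini, Brassesco and Butt\`a, their limit law is attained in total variation at the exact rate $\sqrt\epsilon$. The main tool is a semiclassical formula for the heat kernel that is uniform in time.
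\end{abstract}

\maketitle

\section{Introduction}

Phase coexistence for a scalar order parameter $x(t)$, $t\in\R$, is described by the van der Waals free energy
\[
\mc F(x)=\int\!dt\,\Big[\frac12x'(t)^2+2V(x(t))\Big],
\]
where $V$ is a double well potential vanishing at the pure phases $m_\pm$. The optimal profiles joining $m_-$ to $m_+$ are the translates $\bam_z$ of a single interface $\bam$, whose free energy is the surface tension $\sigma$. At temperature $\epsilon$ one considers the measure $\mu_{\epsilon,\ell}$ on profiles in $[-\ell,\ell]$, with formal density $e^{-\mc F/\epsilon}$ and Dobrushin boundary conditions $x(\pm\ell)=m_\pm$. The question is where this measure puts the interface.

Bertini, Brassesco and Butt\`a \cite{BBB} answered it for $V(x)=\frac14(x^2-1)^2$ and $\ell=\frac14\log\epsilon^{-1}$. They proved that $\mu_{\epsilon,\ell}$ converges weakly to the law of $\bam_\zeta$, where $\zeta$ is distributed according to
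\begin{equation}\label{hatmu}
\widehat\mu(dz)\propto e^{-16\cosh 4z}\,dz .
\end{equation}
This limit is called a Dobrushin state. They identified it through the stochastic Allen--Cahn dynamics, with no rate of convergence, and they expected tightness to fail when the coefficient $\frac14$ is increased.

Later work concerns longer intervals and coarser scales. Weber \cite{W} proved concentration on profiles with one interface for $\ell\le\epsilon^{-a}$, $a<\frac23$. Otto, Weber and Westdickenberg \cite{OWW} treated even potentials and $\log\epsilon^{-1}\ll\ell\le e^{\sigma'/\epsilon}$, $\sigma'<\sigma$. They showed that the interface is uniformly distributed on scales much larger than $\log\epsilon^{-1}$. For exponentially long intervals and symmetric wells, Bertini, Butt\`a and Di Ges\`u \cite{BBD} obtained sharp asymptotics for the number of transitions and a Poisson limit for their positions. Shapiro \cite{Sh} proved a Poisson law for the number of passages between symmetric wells in $\R^n$. For the sine-Gordon measure with $\ell=\epsilon^{-1/2+\eta}$, Seong, Shen and Sosoe \cite{SSS} obtained Gaussian fluctuations and the macroscopic law of the soliton centers. These results do not resolve the repulsion of the interface from the endpoints, which is the effect responsible for \eqref{hatmu}.

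The purpose of this paper is to compute the law of the interface at the microscopic scale, for all $\ell$ at once and for a general smooth double well. For even $V$ the answer is particularly simple. On $(-\ell,\ell)$ the leftmost zero of the profile has, asymptotically in total variation, a density proportional to
\[
\exp\big\{-2\kappa z-2A\epsilon^{-1}e^{-2\omega\ell}\cosh 2\omega z\big\},
\]
no matter how fast or how slowly $\ell$ diverges. Here $A$ and $\omega$ are constants and $\kappa$ is the exponentially small tunneling rate. Without symmetry a new kind of Dobrushin state appears. The phase with the flatter well has more entropy and pushes the interface towards the opposite endpoint. The interface stops at a logarithmic distance from that endpoint, where it has log-gamma fluctuations.

Some ingredients of this picture are familiar. The entropic force on asymmetric kinks is known in the physics literature \cite{CM}, and the two-level description of tunneling is that of the dilute instanton gas \cite{Col}. Each endpoint contributes a Gumbel distribution function, of the kind found for conditioned exit times in \cite{Day,CGLM,Bak}.

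\section{Notation and results}

We assume only that $V\in C^\infty(\R)$ is nonnegative, vanishes exactly at two points $m_-<m_+$, and satisfies $V''(m_\pm)>0$ and $\liminf_{|x|\to\infty}V(x)>0$. Set
\[
U:=2V,\qquad \omega_\pm:=\sqrt{U''(m_\pm)},\qquad \sigma:=\int_{m_-}^{m_+}\!dx\,\sqrt{2U(x)} .
\]
We translate the order parameter so that $\int_{m_-}^0\sqrt{2U}=\sigma/2$, and put $p_0:=\sqrt{2U(0)}$. Let $\bam$ solve $\bam'=\sqrt{2U(\bam)}$ with $\bam(0)=0$, and let $\bam_z:=\bam(\cdot-z)$. Define
\begin{gather*}
b_\pm:=\lim_{t\to\infty}e^{\omega_\pm t}|m_\pm-\bam(\pm t)|,\qquad A_\pm:=\omega_\pm b_\pm^2,\qquad T_\pm:=\frac{\log\epsilon^{-1}}{2\omega_\pm},\\
\kappa_\pm:=\omega_\pm^{3/2}\,b_\pm\,(\pi\epsilon)^{-1/2}e^{-\sigma/\epsilon},\qquad \kappa:=\kappa_-\vee\kappa_+ .
\end{gather*}
Subscripts are dropped for even $V$. For the quartic potential, $\omega=b=2$, $A=8$ and $\sigma=\frac43$.

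Let $\mc X$ be the space of continuous functions on $\R$ that tend to $m_\pm$ at $\pm\infty$, with the uniform metric. Take the Brownian bridge on $[-\ell,\ell]$ from $m_-$ to $m_+$ with diffusion coefficient $\epsilon$, extended by constants. The probability $\mu=\mu_{\epsilon,\ell}$ on $\mc X$ has density proportional to $\exp\{-\epsilon^{-1}\int_{-\ell}^\ell U(x(t))\,dt\}$ with respect to its law. We denote by $Z$ and $Z'$ the leftmost and the rightmost zero of $x$.

Throughout, $\epsilon$ is smaller than a constant depending only on $V$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $V$. For an integrable $f\ge0$ we write $[f]$ for the probability with density proportional to $f$. With $\|\cdot\|_{\TV}$ equal to half the $L_1$ norm,
\begin{equation}\label{tv}
\|[f]-[f']\|_{\TV}\le\|f-f'\|_1/\|f\|_1 .
\end{equation}

Our formula has a mechanical and a spectral ingredient. For $t>0$ define $v_\pm(t)>0$, $P_\pm(t)$ and $W_\pm(t)$ by
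\[
t=\Big|\int_0^{m_\pm}\!\frac{dx}{\sqrt{v_\pm(t)^2+2U(x)}}\Big|,\qquad P_\pm:=\sqrt{v_\pm^2+p_0^2},\qquad W_\pm(t):=\frac12\int_t^\infty\!ds\,v_\pm(s)^2 .
\]
Thus $v_\pm$ and $P_\pm$ are the initial and final speeds of the optimal path from $m_\pm$ to $0$ in time $t$, and its action is $\sigma/2+W_\pm(t)$. Next let
\[
H:=-\frac\epsilon2\,\partial_{xx}+\frac1\epsilon\,U\qquad\text{on }L_2(\R).
\]
Its two lowest eigenvalues are $E_0<E_1$, with normalized eigenfunctions $\phi_0,\phi_1$, and we set $a_i:=\phi_i(0)^2$. Let $\lambda_\pm$ be the lowest eigenvalue of $H$ on $\R_\pm$ with a Dirichlet condition at $0$. We shall see that $\lambda_\pm=\omega_\pm/2+O(\epsilon)$. Finally, for $t>0$,
\begin{gather*}
k_\pm(t):=\Big(\frac{|v_\pm'(t)|}{2\pi\epsilon P_\pm(t)}\Big)^{1/2}\exp\Big\{-\frac{\sigma/2+W_\pm(t)}\epsilon+\Big(\frac{\omega_\pm}2-\lambda_\pm\Big)t\Big\},\\
\bh_\pm:=P_\pm k_\pm,\qquad \Lambda(t):=a_0e^{-E_0t}+a_1e^{-E_1t}.
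\end{gather*}
The symbol $*$ denotes convolution on $\R_+$.

\begin{theorem}\label{t:1}
For every $\ell>0$ we have $\|\Law(Z)-[\rho]\|_{\TV}\le C\epsilon$, where
\begin{equation}\label{rho}
\rho(z):=\bh_-(\ell+z)\,\big(k_++\Lambda*\bh_+\big)(\ell-z),\qquad |z|<\ell .
\end{equation}
If $\omega_+\le\omega_-$, the density of $Z$ equals $(1+O(\epsilon))\rho(z)/\|\rho\|_1$ at every point. The same statements hold for $Z'$, with the signs $\pm$ exchanged and $z$ replaced by $-z$. Moreover, with $\rho_1(z):=\bh_-(\ell+z)\,k_+(\ell-z)$,
\begin{equation}\label{one}
\|\Law(Z)-[\rho_1]\|_{\TV}+\mu\big(Z'-Z>C\epsilon\log\epsilon^{-1}\big)\le C(\epsilon+\kappa\ell).
\end{equation}
\end{theorem}

So for $\ell\ll\kappa^{-1}$ there is a single interface, with law $[\rho_1]$. The term with $\Lambda$ accounts for all further transitions. The next result shows, in particular, that the range $\ell\ll\kappa^{-1}$ in \eqref{one} cannot be enlarged.

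\begin{theorem}\label{t:2}
Let $V$ be even and set $\theta:=2A\epsilon^{-1}e^{-2\omega\ell}$. For every $\ell>0$,
\begin{equation}\label{even}
\Big\|\Law(Z)-\big[e^{-2\kappa z-\theta\cosh2\omega z}\,\mathbf 1_{\{|z|<\ell\}}\big]\Big\|_{\TV}\le C\big(\sqrt\epsilon+e^{-\omega\ell}\big).
\end{equation}
The order $\sqrt\epsilon$ is optimal. For $V(x)=\frac14(x^2-1)^2$ and $\ell=\frac14\log\epsilon^{-1}$,
\begin{equation}\label{sharp}
\lim_{\epsilon\to0}\frac{\|\Law(Z)-\widehat\mu\|_{\TV}}{\sqrt\epsilon}=\frac12\int\!d\widehat\mu\,\big|\Upsilon-\widehat\mu(\Upsilon)\big|>0,
\end{equation}
where $\Upsilon(z):=\frac{256}3\cosh6z-8\cosh2z$.
\end{theorem}

We turn to the possible limits for a general potential. Up to a reflection we may suppose $\omega_-\le\omega_+$. The relevant parameter is $L:=2\ell-T_--T_+$.

\begin{theorem}\label{t:3}
Let $\omega_-\le\omega_+$, and suppose that $\epsilon\to0$, $\ell\to\infty$ and $L\to L_*\in[-\infty,+\infty]$.
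\begin{itemize}
\item[(i)] If $L_*=-\infty$, then $Z-z_\ell$ and $Z'-z_\ell$ tend to $0$ in probability, where $z_\ell$ solves $v_-(\ell+z)=v_+(\ell-z)$.
\item[(ii)] If $L_*$ is finite, or if $L_*=+\infty$ and $\omega_-<\omega_+$, then $Z'-\ell+T_+$ converges in total variation to a variable $\zeta$ with density proportional to
\begin{equation}\label{limit}
\exp\Big\{\frac{\omega_+-\omega_-}2\,z-A_+e^{2\omega_+z}-A_-e^{-2\omega_-(L_*+z)}\Big\}.
\end{equation}
\item[(iii)] If $L_*=+\infty$ and $\omega_-=\omega_+$, then $\sup_z\mu(|Z'-z|\le1)\to0$.
\end{itemize}
\end{theorem}

In (ii) with $L_*=+\infty$ there is no upper bound on $\ell$, and $A_+e^{2\omega_+\zeta}$ has the gamma law of shape $(\omega_+-\omega_-)/(4\omega_+)$. The last theorem passes from the zeros to the whole profile. Set $\mathfrak d(z):=e^{-\omega_-(\ell+z)}+e^{-\omega_+(\ell-z)}$.

\begin{theorem}\label{t:4}
For $\ell\ge1$ and $\sqrt\epsilon\le r\le c$,
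\begin{equation}\label{tube}
\mu\Big(\|x-\bam_Z\|_\infty>C\big(r+\mathfrak d(Z)\big)\Big)\le C\big(\epsilon+\ell e^{-cr^2/\epsilon}\big).
\end{equation}
If $\ell\to\infty$ and $\epsilon\log\ell\to0$, then $\|x-\bam_Z\|_\infty\to0$ in probability. If in addition we are in case \emph{(ii)} of Theorem~\ref{t:3}, then $x(\cdot+\ell-T_+)$ converges in law in $\mc X$ to $\bam_\zeta$. Furthermore, the pair formed by $Z-\ell+T_+$ and
\[
Y_\epsilon(s):=\epsilon^{-1/2}\big[x(Z+s)-\bam(s)\big]
\]
converges in law, for the locally uniform topology, to $(\zeta,Y)$. Here $Y(s):=\bam'(s)\int_0^s dB_u/\bam'(u)$, and $B$ is a two-sided Brownian motion independent of $\zeta$.
\end{theorem}

The convergence proved in \cite{BBB} is the case of the quartic potential with $L=0$. Since the zeros of the elements of a compact subset of $\mc X$ are bounded, no family of translates of $\mu$ is tight in case (iii). Hence, for even $V$ and $\ell\to\infty$, the measures $\mu_{\epsilon,\ell}$ are tight in $\mc X$ if and only if $\epsilon e^{2\omega\ell}$ stays bounded. If $\epsilon e^{2\omega\ell}\to\infty$ and $\epsilon\log\ell\to0$, then \eqref{even} and Theorem~\ref{t:4} show that they converge, for the locally uniform topology, to $\frac12(\delta_{m_-}+\delta_{m_+})$. This confirms the behavior anticipated in \cite{BBB}.

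The method is specific to a scalar order parameter. For $\ell\gtrsim\kappa^{-1}$ we describe only the extreme zeros, and we do not claim that the error $C\epsilon$ in Theorem~\ref{t:1} is optimal.

\smallskip
\noindent\emph{Strategy of the proof.}
Cutting the profile at $Z$ and $Z'$ expresses their law through the kernel of $e^{-tH}$ at $(0,0)$ and two first passage densities. Each of these densities involves only one well. As in \cite{BBB}, we compare the one-well bridge with a diffusion driven by the classical action. Adding the Van Vleck amplitude, in the manner of Elworthy and Truman \cite{ET}, gives a relative error $O(\epsilon t)$ at time $t$; see \cite{BP} for expansions on bounded time intervals. The key step is to remove the factor $t$, which we do by a maximum principle for the logarithmic gradient of the error. A boundary layer analysis then yields the first passage densities (Section~\ref{s:3}). In Section~\ref{s:4} we join the two wells, and in Section~\ref{s:5} we take limits. The estimates on the classical motion are in Appendix~\ref{s:a}.

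\section{Semiclassical approximation for a single well}\label{s:3}

We use two standard facts \cite{Si,HS}, see also \cite[Chs.~4, 6]{DS}. They concern operators $-\frac\epsilon2\partial_{xx}+\widehat U/\epsilon$ on the line, or on a half-line with a Dirichlet condition. Here $\widehat U\ge0$ is smooth, is bounded away from zero at infinity, and has finitely many zeros, all interior and nondegenerate.
\begin{itemize}
\item[(H1)] As $\epsilon\to0$, the $j$-th eigenvalue tends to the $j$-th smallest of the numbers $(i+\frac12)\widehat U''(m)^{1/2}$, where $i=0,1,\dots$ and $m$ runs over the zeros.
\item[(H2)] Suppose two such potentials have a single zero $m$ and agree near $m$. Then their lowest eigenvalues differ by $O(e^{-c/\epsilon})$, and so do the values at $m$ of their positive normalized ground states.
\end{itemize}

Let $\tU$ be a \emph{one-well potential}, by which we mean
\begin{equation}\label{onewell}
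2\tU(y)=P_\infty(y)^2,\qquad P_\infty(y):=\omega\,y\,n(y),
\end{equation}
with $n$ smooth and positive, $n(0)=1$, and $n=1$ outside a compact set. Constants may depend on $\tU$, which will later be chosen in terms of $V$. Let $S(t,y)$ be the least action from $0$ to $y$ in time $t$, let $v(t,y)$ be the initial velocity of the optimal path, and set
\[
P:=\partial_yS,\qquad J:=(\partial_yv)^{-1},\qquad f:=J^{1/2}\partial_{yy}J^{-1/2},\qquad S_\infty(y):=\int_0^yP_\infty .
\]
These functions are estimated in Lemma~\ref{l:a1}. Let $\widetilde H:=-\frac\epsilon2\partial_{yy}+\tU/\epsilon$, with ground state $\widetilde\phi$ and lowest eigenvalue $\tl$. Put $\tK_t(y):=e^{-t\widetilde H}(0,y)$.

\begin{proposition}\label{p:vv}
Uniformly for $t>0$ and $y\in\R$,
\begin{gather}
\tK_t(y)=\frac1{\sqrt{2\pi\epsilon J(t,y)}}\exp\Big\{-\frac{S(t,y)}\epsilon+\Big(\frac\omega2-\tl\Big)t+O\big(\epsilon(1+|y|)\big)\Big\},\label{vv}\\
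\widehat\beta(t,y):=\epsilon\,\partial_y\log\tK_t(y)=-P(t,y)+O(\epsilon).\label{drift}
\end{gather}
Moreover $\tl=\omega/2+O(\epsilon)$ and $\widetilde\phi(0)^2=(1+O(\epsilon))\sqrt{\omega/(\pi\epsilon)}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $k:=(2\pi\epsilon J)^{-1/2}e^{-S/\epsilon}$. By \eqref{HJ},
\[
\partial_tk+\widetilde Hk=-\tfrac\epsilon2fk,
\]
and $f$, $\partial_yf$ are bounded by \eqref{a1}. The Feynman--Kac formula then gives $k(t)=e^{O(\epsilon t)}e^{-(t-t_0)\widetilde H}k(t_0)$ for $0<t_0<t$. Since $y^2/(2t)\le S\le y^2/(2t)+Cty^2$ and $J=t+O(t^3)$ for small $t$, we have $k(t_0)\to\delta_0$ as $t_0\downarrow0$. Therefore $u:=\tK/k$ satisfies $u=e^{O(\epsilon t)}$. It solves
\[
\partial_tu=\tfrac\epsilon2\partial_{yy}u+\beta\,\partial_yu+\tfrac\epsilon2fu,\qquad \beta:=-P-\tfrac\epsilon2\partial_y\log J .
\]
Let $d\xi_s=\beta(t-s,\xi_s)\,ds+\sqrt\epsilon\,dB_s$ with $\xi_0=y$. Apply It\^o's formula on $[0,t-t_0]$ and let $t_0\downarrow0$, using that $u(t_0,\cdot)\to1$ uniformly. We obtain
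\begin{equation}\label{rep}
u(t,y)=E\exp\Big\{\frac\epsilon2\int_0^t\!ds\,f(t-s,\xi_s)\Big\}.
\end{equation}
As $\partial_y\beta\le C$, two solutions with the same noise separate at most like $e^{Cs}$. Hence $\mathsf q:=\partial_y\log u$ satisfies $|\mathsf q|\le C\epsilon e^{Ct}$.

\emph{Step 2.} We claim that $|\mathsf q|\le C\epsilon$ for all $t$. Differentiating the equation for $\log u$,
\[
\partial_t\mathsf q=\tfrac\epsilon2\partial_{yy}\mathsf q+(\beta+\epsilon\mathsf q)\,\partial_y\mathsf q+(\partial_y\beta)\,\mathsf q+\tfrac\epsilon2\partial_yf .
\]
Since $S$ need not be convex, we introduce the weight $\mathsf m:=1/n$ and write $\mathsf q=\mathsf mX$. Then
\[
\partial_tX=\tfrac\epsilon2\partial_{yy}X+\Big(\beta+\epsilon\mathsf q+\epsilon\frac{\mathsf m'}{\mathsf m}\Big)\partial_yX+\mathsf c\,X+\epsilon\mathsf m'X^2+\frac{\epsilon\,\partial_yf}{2\mathsf m},
\]
where $\mathsf c:=\partial_y\beta+\beta\mathsf m'/\mathsf m+\epsilon\mathsf m''/(2\mathsf m)$. By \eqref{a2} and the identity $P_\infty\mathsf m=\omega y$, for $t\ge1$,
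\[
\mathsf c=-(P_\infty\mathsf m)'/\mathsf m+O(e^{-2\omega t}+\epsilon)=-\omega n+O(e^{-2\omega t}+\epsilon).
\]
So $\mathsf c\le-c$ for $t$ larger than some constant $t_1$. For $C_1$ large and then $\epsilon$ small, the constants $C_1\epsilon$ and $-C_1\epsilon$ are a supersolution and a subsolution for $t\ge t_1$. By Step 1 they bound $X(t_1,\cdot)$. The comparison principle applies, because $X$ is bounded on bounded time intervals and the drift grows at most linearly. This proves the claim, and with it \eqref{drift}.

\emph{Step 3.} It remains to prove \eqref{vv} at $y=0$, where $J=\omega^{-1}\sinh\omega t$ and $S=0$. Since $y\beta\le-cy^2+C\epsilon|y|$, the process started at $0$ satisfies $E\xi_s^2\le C\epsilon$. By \eqref{a3},
\[
E\int_0^t\!ds\,|f(t-s,\xi_s)-f_*|\le C(1+t\sqrt\epsilon).
\]
Thus \eqref{rep} gives $u(t,0)=(1+O(\epsilon))e^{\epsilon f_*t/2}$ for $t\le\epsilon^{-1/2}$. On the other hand, by (H1) and the spectral theorem,
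\begin{equation}\label{gap}
0\le e^{\tl t}\tK_t(0)-\widetilde\phi(0)^2\le C\epsilon^{-1/2}e^{-\omega t/2},\qquad t\ge1 .
\end{equation}
Let $\eta:=\tl-\omega/2+\epsilon f_*/2$, which is $o(1)$ by (H1). The last two estimates give
\[
\sqrt{\pi\epsilon/\omega}\;\widetilde\phi(0)^2=(1+O(\epsilon))e^{\eta t}\qquad\text{for }\tfrac12\epsilon^{-1/2}\le t\le\epsilon^{-1/2}.
\]
Comparing the two endpoints, $\eta=O(\epsilon^{3/2})$. This yields the statements on $\tl$ and $\widetilde\phi(0)$, and \eqref{vv} for $t\le\epsilon^{-1/2}$. For larger $t$ use \eqref{gap}.
\end{proof}

The \emph{one-well bridge} from $y$ of duration $t$ is the Brownian bridge from $y$ to $0$ weighted by $\exp\{-\epsilon^{-1}\int\tU\}$. By Doob's transform it solves $d\xi_s=\widehat\beta(t-s,\xi_s)\,ds+\sqrt\epsilon\,dB_s$. We denote by $\psi_s$ the corresponding classical path, so that $\psi_s'=-P(t-s,\psi_s)$ and $\psi_0=y$.

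\begin{lemma}\label{l:br}
For the one-well bridge, any $y'\in\R$, and $\sqrt\epsilon\le r\le c$,
\begin{gather}
\operatorname{Prob}(\xi\text{ visits }y')\le C(1+t)\,e^{-[S_\infty(y')-S_\infty(y)]/\epsilon},\label{hit}\\
\operatorname{Prob}\Big(\sup_{s\le t}|\xi_s-\psi_s|>Cr\Big)\le C(1+t)\,e^{-cr^2/\epsilon}.\label{tube1}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{drift} and $PP_\infty\ge P_\infty^2$, the generator applied to $e^{S_\infty/\epsilon}$ is at most
\[
e^{S_\infty/\epsilon}\big[C+C|P_\infty|-P_\infty^2/(2\epsilon)\big].
\]
This is negative unless $|y|\le C\sqrt\epsilon$, and therefore it is bounded above by a constant. Optional stopping gives \eqref{hit}.

Let $D_s:=\xi_s-\psi_s$ and $F_s:=\sqrt\epsilon B_s+\int_0^s(\widehat\beta+P)(t-u,\xi_u)\,du$. By \eqref{drift}, outside an event of probability $C(1+t)e^{-cr^2/\epsilon}$ we have $|F_s-F_u|\le Cr(1+|s-u|)$ for all $s,u\le t$. By \eqref{HJ} and \eqref{a1}, the equation linearized around $\psi$ has propagator
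\[
\Gamma(s,u)=\frac{J(t-s,\psi_s)}{J(t-u,\psi_u)}\le C\,\frac{\sinh\omega(t-s)}{\sinh\omega(t-u)},\qquad u\le s .
\]
Variation of constants and an integration by parts give
\[
D_s=\Gamma(s,0)F_s+\int_0^s\!du\,\Gamma(s,u)\Big[\partial_yP(t-u,\psi_u)(F_s-F_u)+O\big(D_u^2\coth\omega(t-u)\big)\Big].
\]
We have $|\partial_yP(t-u,\cdot)|\le C\coth\omega(t-u)$, and a direct integration shows that
\[
\int_0^s\!du\,\Gamma(s,u)(1+s-u)\coth\omega(t-u)\le C .
\]
Hence $|D_s|\le Cr+C\sup_{u\le s}D_u^2$. For small $r$, continuity gives \eqref{tube1}.
\end{proof}

Fix $d>0$, and $R\in(0,\infty]$ with $S_\infty(-R)\ge S_\infty(d)$. Let $\tK^R_t(y)$ be the kernel from $0$ to $y$ with Dirichlet conditions at $-R$ and $d$. Then $h^R(t):=\frac\epsilon2|\partial_y\tK_t^R(d)|$ is the weighted density of the first passage at $d$, for paths that start at $0$ and avoid $-R$.

\begin{lemma}\label{l:flux}
For $0<t\le\epsilon^{-2}$ we have $h^R(t)=(1+O(\epsilon))P(t,d)\,\tK_t(d)$.
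\end{lemma}

\begin{proof}
The ratio $\tK^R/\tK$ is the probability that the bridge stays in $(-R,d)$. Put $\tau:=t\wedge1$ and $\delta:=\epsilon\tau$. For $-\frac12\le s\le0$ and $0\le\eta\le d/2$, let $\Pi(s,\eta)$ be this ratio at time $t+\tau s$ and position $d-\eta$. Then $0\le\Pi\le1$, $\Pi(s,0)=0$, and
\[
\mc L\Pi=0,\qquad \mc L:=\partial_s-\tfrac\delta2\partial_{\eta\eta}-\alpha\,\partial_\eta,\qquad \alpha:=-\tau\widehat\beta(t+\tau s,d-\eta).
\]
Let $p(s):=\tau P(t+\tau s,d)$. By \eqref{drift}, \eqref{HJ} and \eqref{a1}, for some $c_1>0$,
\[
c_1\le\alpha,\,p\le C,\qquad |p'|\le C,\qquad |\alpha-p|\le C(\eta+\delta).
\]
The function $\Pi_0:=1-e^{-2p(s)\eta/\delta}$ therefore satisfies
\[
|\mc L\Pi_0|=\frac2\delta\,\big|p'\eta+p(p-\alpha)\big|\,e^{-2p\eta/\delta}\le Ce^{-c_1\eta/\delta}.
\]
Let $\eta_0:=(d/2)\wedge(c_1/16)$. By \eqref{hit}, $|\Pi-\Pi_0|\le\epsilon$ at $\eta=\eta_0$. We have $\mc Le^{-c_1\eta/\delta}\ge c_1^2(2\delta)^{-1}e^{-c_1\eta/\delta}$. Moreover $\mc L$ is nonnegative on the last term in the next display, and that term is at least $1$ at $s=-\frac12$. The maximum principle gives, for $\eta\le\eta_0$,
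\[
|\Pi-\Pi_0|\le\epsilon+C\delta e^{-c_1\eta/\delta}+\exp\Big\{\frac{c_1}\delta\Big[\eta_0-\eta-\frac{c_1}2\Big(s+\frac12\Big)\Big]\Big\}.
\]
The right side is $O(\epsilon)$ for $s\ge-\frac14$.

Now take a large constant $C_2$ and consider the rectangle $-\delta\le s\le0$, $0\le\eta\le\delta/C_2$. There the function $\Pi_1:=1-e^{-C_2\eta/\delta}+(s/\delta)^2$ satisfies $\mc L\Pi_1\ge1/\delta$. Also $\Pi_1\ge\frac12$ on the sides $s=-\delta$ and $\eta=\delta/C_2$. Hence $|\Pi-\Pi_0|\le C\epsilon\Pi_1$ in the rectangle. Differentiating at $(0,0)$ gives $\frac\delta2\partial_\eta\Pi(0,0)=p(0)+O(\epsilon)$, which is the assertion.
\end{proof}

We return to the potential $U$. Let $h_\pm(t)$ be the density of the first passage time $\tau_0$ at $0$ for a Brownian motion of diffusion coefficient $\epsilon$, started at $m_\pm$ and weighted by $\exp\{-\epsilon^{-1}\int_0^{\tau_0}U\}$. Let $\phi_\pm$ be the positive normalized Dirichlet ground state on $\R_\pm$, and set $\nu_\pm:=(\frac\epsilon2\phi_\pm'(0))^2$. As in Lemma~\ref{l:a3}, we write
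\begin{equation}\label{kg}
k_\pm(t)=G_\pm e^{-\lambda_\pm t}g_\pm(t),\qquad G_\pm:=\omega_\pm\Big(\frac{b_\pm}{\pi\epsilon p_0}\Big)^{1/2}e^{-\sigma/(2\epsilon)},
\end{equation}
so that $g_\pm(\infty)=1$. We shall use the following elementary bound. If $U\ge u_0>0$ on an interval of length $2l$, then the total weight of the paths stopped upon crossing it is at most
\begin{equation}\label{cross}
1/\cosh\big(l\sqrt{2u_0}/\epsilon\big).
\end{equation}
Indeed, such a path must exit the interval after visiting its midpoint.

\begin{proposition}\label{p:h}
Uniformly for $t>0$ we have $h_\pm(t)=(1+O(\epsilon))\bh_\pm(t)$. Moreover $\nu_\pm=(1+O(\epsilon))p_0\kappa_\pm$.
\end{proposition}

\begin{proof}
Fix a sign and drop it. In the coordinate $y=\pm(m_\pm-x)$ the well is at $0$, and the origin is at $d=|m_\pm|$. Let $d_0:=\frac12(|m_-|\wedge m_+)$ and $M:=2\sigma/\omega$. Choose a one-well potential $\tU$ equal to $U$ on $[-R,d+d_0]$, with $R$ large, to be fixed below. By (H2), \eqref{vv} and Lemma~\ref{l:a2},
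\begin{equation}\label{Kk}
\tK_t(d)=(1+O(\epsilon))\,e^{(\lambda-\tl)t}k(t),\qquad \lambda-\tl=O(e^{-c/\epsilon}).
\end{equation}
By Lemma~\ref{l:flux}, $h^R=(1+O(\epsilon))\bh$ on $(0,M/\epsilon]$. By \eqref{g1},
\[
\bh(t)\ge c\,\epsilon^{-1/2}(t\wedge1)^{-3/2}\exp\Big\{-\frac{C_0}{\epsilon(t\wedge1)}-\omega t\Big\},
\]
where $C_0$ does not depend on $R$.

The difference $h-h^R\ge0$ is the contribution of the paths that visit $-R$ before $d$. For $t\le1$, dropping the potential bounds it by $C\epsilon^{-1/2}t^{-3/2}e^{-R^2/(2\epsilon t)}$. For $t\ge1$, apply \eqref{cross} to $[-R,-1]$, and note that the free passage density from $-R$ to $d$ is bounded. This gives the bound $Ce^{-c_0(R-1)/\epsilon}$, with $c_0$ independent of $R$. For $R$ large we get $h=(1+O(\epsilon))\bh$ on $(0,M/\epsilon]$.

For $t\ge2$, write $h(t)$ as the scalar product of two functions: the Dirichlet kernel from the well at time $t-1$, and the passage density at time $1$, seen as a function of the starting point. The latter has $L_2$ norm $O(\epsilon^{1/4})$, and the kernel at time $1$ has $L_2$ norm $O(\epsilon^{-1/4})$. By (H1),
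\[
\big|e^{\lambda t}h(t)-\phi(m)\sqrt\nu\big|\le Ce^{-\omega t/2}.
\]
For $t\ge M/\epsilon$ the right side is $O(\epsilon G)$, while $e^{\lambda t}\bh(t)=(1+O(\epsilon))p_0G$ by \eqref{g4}. Evaluating at $t=M/\epsilon$ gives $\phi(m)\sqrt\nu=(1+O(\epsilon))p_0G$. The first claim follows for all $t$. So does the second, since $\phi(m)^2=(1+O(\epsilon))\sqrt{\omega/(\pi\epsilon)}$ by (H2) and Proposition~\ref{p:vv}.
\end{proof}

From now on the two one-well potentials chosen in this proof are kept fixed.

\section{Distribution of the interface}\label{s:4}

Let $q(u):=e^{-uH}(0,0)$ and $\mc N:=e^{-2\ell H}(m_-,m_+)$. The strong Markov property and time reversal give
\begin{equation}\label{joint}
\mu(Z\in dz,\,Z'\in dz')=\mc N^{-1}h_-(\ell+z)\,q(z'-z)\,h_+(\ell-z')\,dz\,dz' .
\end{equation}
Let $q_0(u)$ be the contribution to $q(u)$ of the paths that stay in $(-d_0,d_0)$. Then
\begin{equation}\label{q0}
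q_0(u)\le(2\pi\epsilon u)^{-1/2}e^{-cu/\epsilon}.
\end{equation}
Set $\lambda_*:=\lambda_-\wedge\lambda_+$ and $\gamma:=\frac14(\omega_-\wedge\omega_+)$. By (H1), the spectrum of $H$ other than $E_0,E_1$ lies above $\lambda_*+2\gamma$. The same is true for the spectrum of the Dirichlet operator on $\R_\pm$ other than $\lambda_\pm$.

\begin{lemma}\label{l:q}
We have $a_0,a_1\le e^{-c/\epsilon}$, and the remainder $\varrho:=q-q_0-\Lambda$ satisfies $|\varrho(u)|\le e^{-c/\epsilon}e^{-(\lambda_*+\gamma)u}$. Moreover, uniformly on $(0,\infty)$,
\begin{equation}\label{q0h}
q_0*\bh_\pm=(1+O(\epsilon))\,k_\pm ,
\end{equation}
and $\int_0^\infty q_0=p_0^{-1}+O(\epsilon)$.
\end{lemma}

\begin{proof}
Stopping at the exit from $(-d_0,d_0)$ and using \eqref{cross}, we find $0\le q-q_0\le e^{-c/\epsilon}$. Hence $a_i\le e^{E_i}q(1)$ is exponentially small. This proves the bound on $\varrho$ for $u\le u_1:=c'/\epsilon$, if $c'$ is small. For $u\ge u_1$ the spectral theorem gives
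\[
0\le q(u)-\Lambda(u)\le e^{-(\lambda_*+\gamma)(u-u_1)}q(u_1),
\]
and the bound follows from this and \eqref{q0}.

Fix a sign and pass to the one-well potential. The quantity $(q_0*h^\infty)(t)/\tK_t(d)$ is the probability that the bridge from $d$ stays in $(d-d_0,d+d_0)$ until its last visit to $d$. If this fails, the bridge either reaches $d+d_0$, or returns to $d$ after reaching $d-d_0$. By \eqref{hit} both events have probability at most $C(1+t)e^{-c/\epsilon}$. Lemma~\ref{l:flux} and \eqref{Kk} then give \eqref{q0h} for $t\le2/\epsilon$. For $t\ge2/\epsilon$, by \eqref{q0}, \eqref{g3} and \eqref{g4},
\[
\frac{(q_0*\bh)(t)}{k(t)}=\frac1{g(t)}\int_0^t\!du\,q_0(u)e^{\lambda u}(Pg)(t-u)=p_0\int_0^\infty\!du\,q_0(u)+O(\epsilon).
\]
At $t=2/\epsilon$ the left side is $1+O(\epsilon)$, and this completes the proof.
\end{proof}

\begin{lemma}\label{l:sp}
We have $0<\lambda_*-E_0\le C\kappa$, and $a_i\le C\kappa$ whenever $E_i\le\lambda_*+\gamma$. If $V$ is even, then $a_1=0$, and $\Delta:=\lambda-E_0$ satisfies
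\[
\Delta=2\kappa(1+O(\epsilon)),\qquad p_0a_0=\Delta(1+O(\epsilon)).
\]
\end{lemma}

\begin{proof}
Take $E\in[0,\lambda_*+\gamma]$ different from $\lambda_\pm$. Let $\chi_E\in L_2$ solve $(H-E)\chi_E=0$ away from $0$, with $\chi_E(0)=1$. Then $(H-E)\chi_E=\Omega(E)\delta_0$ for some number $\Omega(E)$. Since $\chi_0=\Omega(0)H^{-1}\delta_0$, Lemma~\ref{l:q} and \eqref{q0} give
\[
\Omega(0)=\Big(\int_0^\infty q\Big)^{-1}=p_0+O(\epsilon),\qquad \|\chi_0\|_2^2=\Omega(0)^2\int_0^\infty\!du\,u\,q(u)=O(\epsilon).
\]
Green's formula gives
\[
\Omega(E)=\Omega(0)-E\langle\chi_0,\chi_E\rangle,\qquad\langle\chi_E,\phi_\pm\rangle=\frac{\sqrt{\nu_\pm}}{\lambda_\pm-E}.
\]
Let $H_D$ be the operator $H$ with a Dirichlet condition at $0$. Then $\chi_E=\chi_0+E(H_D-E)^{-1}\chi_0$. So the component of $\chi_E$ orthogonal to $\phi_-$ and $\phi_+$ has norm $O(\sqrt\epsilon)$. Therefore
\[
\Omega(E)=p_0-\sum_\pm\frac{\nu_\pm}{\lambda_\pm-E}+O(\epsilon),\qquad \|\chi_E\|_2^2=\sum_\pm\frac{\nu_\pm}{(\lambda_\pm-E)^2}+O(\epsilon).
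\]
If $E_i\le\lambda_*+\gamma$ and $a_i\ne0$, then $E_i\neq\lambda_\pm$ and $\phi_i=\phi_i(0)\chi_{E_i}$. Thus $\Omega(E_i)=0$ and $a_i^{-1}=\|\chi_{E_i}\|_2^2$. By Proposition~\ref{p:h}, the first relation forces $|\lambda_\pm-E_i|\le C\kappa$ for at least one sign. The second then gives $a_i\le C\kappa$. Since $E_0<\lambda_*$, we also get $\lambda_*-E_0\le C\kappa$. For even $V$ the function $\phi_1$ is odd, and the two relations at $E_0$ read $2\nu/\Delta=p_0+O(\epsilon)$ and $a_0^{-1}=2\nu/\Delta^2+O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Proposition~\ref{p:h} we may replace $h_\pm$ by $\bh_\pm$ in \eqref{joint}, at the price of a factor $1+O(\epsilon)$. By Lemma~\ref{l:q}, the density of $Z$ is then
\begin{equation}\label{dens}
(1+O(\epsilon))\,\mc N^{-1}\Big[(1+O(\epsilon))\rho(z)+\bh_-(\ell+z)(\varrho*\bh_+)(\ell-z)\Big].
\end{equation}
Let $\mc N_1:=\|\rho_1\|_1=(\bh_-*k_+)(2\ell)$, so that $\mc N_1\le\|\rho\|_1$. By \eqref{q0h}, also $\mc N_1=(1+O(\epsilon))(k_-*\bh_+)(2\ell)$. Apply \eqref{g5} to the well for which $\lambda_\pm=\lambda_*$. Whichever well this is, we obtain
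\begin{equation}\label{conv}
\big(\bh_-*e^{-(\lambda_*+\gamma)\,\cdot}*\bh_+\big)(2\ell)\le C\mc N_1,\qquad \big(\bh_-*e^{-\lambda_*\,\cdot}*\bh_+\big)(2\ell)\le C\ell\,\mc N_1 .
\end{equation}
So the last term in the bracket of \eqref{dens} has $L_1$ norm at most $Ce^{-c/\epsilon}\mc N_1$. The first claim follows from \eqref{tv}. If $\omega_+\le\omega_-$, then $\lambda_+\le\lambda_*+\gamma/2$, and \eqref{g5} gives $|\varrho|*\bh_+\le Ce^{-c/\epsilon}k_+$. This proves the pointwise statement. The statements on $Z'$ follow by reflection.

In proving \eqref{one} we may assume $\kappa\ell\le1$. By Lemmas~\ref{l:q} and~\ref{l:sp}, for $u\le2\ell$,
\[
\Lambda(u)\le C\kappa e^{-\lambda_*u}+e^{-c/\epsilon}e^{-(\lambda_*+\gamma)u}.
\]
By \eqref{q0}, $q_0(u)\le\epsilon e^{-(\lambda_*+\gamma)u}$ for $u\ge C\epsilon\log\epsilon^{-1}$. Inserting these bounds in \eqref{joint} and using \eqref{conv}, we obtain \eqref{one}. We also obtain
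\begin{equation}\label{NN}
\mc N=\big(1+O(\epsilon+\kappa\ell)\big)\,\mc N_1 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Lemma~\ref{l:sp},
\[
G^{-1}e^{\lambda t}(k+\Lambda*\bh)(t)=g(t)+a_0\int_0^t\!ds\,e^{\Delta(t-s)}(Pg)(s).
\]
This equals $(1+O(\epsilon))e^{\Delta t}g(t)$ for all $t>0$. For $t\le1/\epsilon$ this follows from \eqref{g5}. For $t\ge1/\epsilon$, by \eqref{g3} and \eqref{g4}, the last term is $e^{\Delta t}-1+O(\epsilon e^{\Delta t})$. Hence $Z$ has density proportional to
\begin{equation}\label{evend}
(1+O(\epsilon))\,e^{-\Delta z}F(z),\qquad F(z):=p_0^{-1}(Pg)(\ell+z)\,g(\ell-z).
\end{equation}
Let $g_0(t):=\exp\{-Ae^{-2\omega t}/\epsilon\}$ and $F_0(z):=g_0(\ell+z)g_0(\ell-z)=e^{-\theta\cosh2\omega z}$.

\emph{The case $\ell\ge T$.} By \eqref{g1} and \eqref{g2}, for $t\ge1$,
\begin{equation}\label{gg0}
|g-g_0|+|p_0^{-1}Pg-g_0|\le C\big(e^{-\omega t}+\epsilon^{-1}e^{-3\omega t}\big)\exp\{-ce^{-2\omega t}/\epsilon\}.
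\end{equation}
On $(0,1]$ all these functions are $O(e^{-c/\epsilon})$ by \eqref{g3}. Substituting $t=T+s$, the left side of \eqref{gg0} has integral $O(\sqrt\epsilon)$ on $\R_+$. Since $g$ and $Pg$ are bounded, $\int e^{-\Delta(\ell+z)}|F-F_0|\le C\sqrt\epsilon$. The region $|\ell+z-T|\le1$ gives $\int e^{-\Delta(\ell+z)}F_0\ge c$. By \eqref{tv} we may replace $F$ by $F_0$, with an error $C\sqrt\epsilon$.

It remains to replace $\Delta$ by $2\kappa$. Let $\Delta'$ lie between these two numbers. The derivative of the density of $[e^{-\Delta'z}F_0]$ with respect to $\Delta'$ has $L_1$ norm at most twice the mean of $\ell+z$. Since $g_0(\ell-z)$ decreases in $z$, this mean is at most the mean of $[e^{-\Delta't}g_0(t)]$ on $\R_+$, which is $O(1/\kappa)$. The error is thus $O(|\Delta-2\kappa|/\kappa)=O(\epsilon)$.

\emph{The case $\ell\le T$.} Now $\theta\ge2A$, and the factors $e^{-\Delta z}$ and $e^{-2\kappa z}$ are $1+O(\epsilon)$. We may suppose that $\ell$ exceeds a large constant. Set
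\[
\Phi(z):=\epsilon^{-1}[W(\ell+z)+W(\ell-z)-2W(\ell)],\qquad\Phi_0(z):=\theta(\cosh2\omega z-1).
\]
Both functions vanish at $0$ together with their derivatives. Comparing second derivatives by \eqref{g1} and \eqref{g2}, we find for $|z|\le\ell-1$ that $\Phi\ge c\Phi_0$ and $|\Phi-\Phi_0|\le Ce^{-\omega(\ell-|z|)}\Phi_0$. In this region,
\[
\big|e^{2W(\ell)/\epsilon}F-e^{-\Phi_0}\big|\le Ce^{-\omega\ell}e^{\omega|z|}(1+\Phi_0)e^{-c\Phi_0},
\]
and the right side has integral at most $Ce^{-\omega\ell}\theta^{-1/2}$. For $\ell-1<|z|<\ell$ we have $\Phi\ge W(\ell-|z|)/(2\epsilon)$ and $\Phi_0\ge c/\epsilon$, so this region contributes $O(e^{-c/\epsilon})$. Since $\int e^{-\Phi_0}\ge c\theta^{-1/2}\ge c\sqrt\epsilon$, the bound \eqref{even} follows from \eqref{tv}.

\emph{The quartic potential.} Here $n(y)=1-y/2$ near $0$, so $n_1b=-1$ in \eqref{g2}. Moreover $e^{-2(\ell\pm z)}=\sqrt\epsilon\,e^{\mp2z}$. Hence, for fixed $z$,
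\[
g(\ell\pm z)=g_0(\ell\pm z)\Big[1+\sqrt\epsilon\Big(\frac{128}3e^{\mp6z}-4e^{\mp2z}\Big)+o(\sqrt\epsilon)\Big],
\]
while $P(\ell+z)=p_0+O(\epsilon)$. Thus $\epsilon^{-1/2}(F-F_0)\to\Upsilon F_0$ pointwise, and also in $L_1$ by \eqref{gg0} and dominated convergence. Normalizing \eqref{evend} gives \eqref{sharp}.
\end{proof}

\section{Convergence of the measure}\label{s:5}

\begin{proof}[Proof of Theorem~\ref{t:3}]
\emph{Case} (i). Here $\ell=O(\log\epsilon^{-1})$, so by \eqref{one} it is enough to show that $[\rho_1]$ concentrates at $z_\ell$. The convex function $W_-(\ell+z)+W_+(\ell-z)$ is minimal at $z_\ell$. Both $\ell+z_\ell$ and $\ell-z_\ell$ diverge, because the two velocities are equal at $z_\ell$. Let $\epsilon\Phi(s)$ be the excess of this function over its minimum at $z=z_\ell+s$. For every $z$, one of the numbers $\ell+z-T_-$ and $\ell-z-T_+$ is at most $L/2$. So \eqref{g1} gives $\Phi''\ge ce^{\omega_-|L|}$, which diverges.

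The powers of $t$ in \eqref{g1} are bounded by $Ce^{W(t)}$. Hence $\rho_1(z_\ell+s)$ is proportional to a function lying between $ce^{-C|s|-\Phi(s)}$ and $Ce^{C|s|-\Phi(s)/2}$. Let $s_1>0$ solve $\Phi(s_1)=1$. Then $s_1\to0$, the total mass is at least $cs_1$, and $\Phi(s)\ge s/s_1$ for $s\ge s_1$ by convexity. For fixed $\eta>0$, the probability of $\{s>\eta\}$ is therefore at most $Ce^{-\eta/(4s_1)}$, which tends to $0$. Negative $s$ are treated in the same way.

\emph{Cases} (ii) \emph{and} (iii). By Theorem~\ref{t:1}, the density of $Z'$ is proportional, up to a factor $1+O(\epsilon)$, to
\[
e^{(\lambda_+-\lambda_-)z}(P_+g_+)(\ell-z)\,(g_-+I_0+I_1)(\ell+z),
\]
where
\[
I_i(t):=a_i\int_0^t\!ds\,e^{(\lambda_--E_i)(t-s)}(P_-g_-)(s).
\]
If $\omega_-<\omega_+$, then $E_1\ge\lambda_-+c$, and $I_1\le Ce^{-c/\epsilon}g_-$ by \eqref{g5}. In this case we discard $I_1$ and set $I:=I_0$. Otherwise we set $I:=I_0+I_1$.

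For the terms retained, $\lambda_--E_i=o(1)$ by (H1), and $\lambda_--E_i\le C\epsilon$ by Lemma~\ref{l:sp}. Since $P_-g_-\le C$ and $a_i\le e^{-c/\epsilon}$, we have $|I'|\le o(1)(1+I)$ on $\R_+$, and $I\le e^{-c/\epsilon}$ on $(0,1/\epsilon]$. Together with \eqref{g4} this gives
\[
g_-+I=(1+I)\big(g_-+O(e^{-c/\epsilon})\big).
\]
So, up to a factor $1+O(\epsilon)$, the density of $Z'-\ell+T_+$ at $s\in(-T_--L,T_+)$ is proportional to
\begin{equation}\label{Xi}
\Xi(s)\,(P_+g_+)(T_+-s)\,\big[g_-(T_-+L+s)+O(e^{-c/\epsilon})\big],
\end{equation}
where $\Xi(0)=1$ and $(\log\Xi)'=\frac12(\omega_+-\omega_-)+o(1)$ uniformly.

In case (ii), by \eqref{g2}, the function \eqref{Xi} converges pointwise to $p_0$ times \eqref{limit}. We check that the convergence holds in $L_1$. For $s>0$ it is dominated by \eqref{g3}. For $s<0$ and $\omega_-<\omega_+$ it is dominated by the decay of $\Xi$. For $s<0$ and finite $L_*$ it is dominated by \eqref{g3}, apart from the term $O(e^{-c/\epsilon})$, whose integral over an interval of logarithmic length is negligible.

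In case (iii), the function \eqref{Xi} is at least $c\,\Xi(s)$ on $[-L,0]$. By \eqref{g3} it is everywhere at most $C\,\Xi(s_*)$, where $s_*$ is the point of $[-L,0]$ nearest to $s$. Since $L\to\infty$ and $(\log\Xi)'=o(1)$, the ratio of its supremum to its integral tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:4}]
Choose $c_1>0$ so small that $\ell\le e^{c_1/\epsilon}$ implies $\kappa\ell\le\epsilon$ and $|\lambda_\pm-\tl_\pm|\,\ell\le\epsilon$. For larger $\ell$ the bound \eqref{tube} is trivial, provided $c$ is small.

Let $\widetilde Q_z$ be the law of the one-well bridge from $x=0$ at time $z$ to $m_+$ at time $\ell$. Let $\mc B$ be a measurable set of pairs, each formed by a point $z$ and a path on $[z,\ell]$ that stays in the region where the one-well potential equals $U$. By the Markov property at $Z$, Proposition~\ref{p:h}, \eqref{Kk} and \eqref{NN},
\begin{equation}\label{minor}
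\begin{split}
\mu\big((Z,x|_{[Z,\ell]})\in\mc B\big)&=\mc N^{-1}\!\int\!dz\,h_-(\ell+z)\,\tK_{\ell-z}(d)\,\widetilde Q_z(\mc B)\\
&\ge(1-C\epsilon)\int[\rho_1](dz)\,\widetilde Q_z(\mc B).
\end{split}
\end{equation}
Take for $\mc B$ the tube in \eqref{tube1}, and use \eqref{a5}. Outside an event of probability $C(\epsilon+\ell e^{-cr^2/\epsilon})$ we get $|x-\bam_Z|\le C(r+\mathfrak d(Z))$ on $[Z,\infty)$. By reflection, the analogous bound with $Z'$ holds on $(-\infty,Z']$. By \eqref{one} we may also assume $Z'-Z\le r$. This proves \eqref{tube}.

Suppose $\ell\to\infty$ and $\epsilon\log\ell\to0$. Theorem~\ref{t:3}, applied along subsequences and after a reflection if necessary, shows together with \eqref{one} that $\mathfrak d(Z)\to0$ in probability. Take $r=C\sqrt{\epsilon\log(\ell/\epsilon)}$ in \eqref{tube}, with $C$ large. We obtain $\|x-\bam_Z\|_\infty\to0$ in probability. The convergence in $\mc X$ in case (ii) follows, since $z\mapsto\bam_z$ is continuous.

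We finally consider the fluctuations. The tube has probability tending to $1$. So \eqref{minor} shows that the law of $(Z,x|_{[Z,\ell]})$ and $[\rho_1](dz)\,\widetilde Q_z$ are asymptotically equal in total variation. In case (ii), the variable $e^{-2\omega_+(\ell-Z)}/\epsilon$ is tight. By \eqref{drift} and \eqref{a2}, on bounded intervals after $Z$ and near the range of $\bam$ on them, the drift of the bridge is thus $\sqrt{2U(x)}+O(\epsilon)$, with a tight constant. Subtract the equation for $\bam$ and apply Gronwall's lemma. We find that the conditional law of $Y_\epsilon|_{\R_+}$ given $Z$ converges, in probability, to the law of the solution of
\[
dY=(\bam''/\bam')\,Y\,ds+dB,\qquad Y(0)=0,
\]
which is $Y|_{\R_+}$.

The same argument applies to the left of $Z'$. By \eqref{one}, $Z'-Z=o(\sqrt\epsilon)$ in probability, so we may replace $Z'$ by $Z$. Hence $(Z-\ell+T_+,Y_\epsilon|_{\R_-})$ converges in law to $(\zeta,Y|_{\R_-})$. The two halves of $Y_\epsilon$ are conditionally independent given $Z$, and the joint convergence follows.
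\end{proof}

\appendix
\section{Analysis of the mechanical problem}\label{s:a}

Let $\tU$ be as in \eqref{onewell}. A solution of $\psi''=\tU'(\psi)$ with $\psi(0)=0$ and $\psi'(0)=v$ satisfies $\psi'^2=v^2+2\tU(\psi)$, so it is monotone. It follows that exactly one such solution reaches $y$ at time $t$, and this solution is the minimizer. Writing $v=\omega ye^{-w}$, the condition $\psi(t)=y$ becomes
\begin{equation}\label{Theta}
\omega t=\Theta(y,w):=\int_0^1\!du\,Q^{-1/2},\qquad Q:=e^{-2w}+u^2n(yu)^2 .
\end{equation}
This determines a smooth function $w(t,y)$, also at $y=0$. Conservation of energy, and differentiation of $t=\int_0^y(v^2+2\tU)^{-1/2}$ at fixed $t$, give
\begin{equation}\label{PJ}
P=\omega y\sqrt{e^{-2w}+n(y)^2},\qquad J=\omega^{-1}e^w\sqrt{e^{-2w}+n(y)^2}\;\partial_w\Theta .
\end{equation}
Along the trajectory, $J$ is the Jacobi field: $J''=\tU''(\psi)J$, $J(0)=0$, $J'(0)=1$, and $\partial_yP=J'/J$. In particular $J=t+O(t^3)$ for small $t$. The Hamilton--Jacobi and transport equations read
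\begin{equation}\label{HJ}
\partial_tS+\tfrac12P^2=\tU,\qquad \partial_tJ+P\,\partial_yJ=J\,\partial_yP .
\end{equation}

\begin{lemma}\label{l:a1}
For all $t>0$ and $y\in\R$, we have $e^w\asymp\sinh\omega t$, $PP_\infty\ge P_\infty^2$, and
\begin{equation}\label{a1}
\begin{gathered}
J\asymp\sinh\omega t,\qquad |\partial_y^j\log J|\le C\quad(1\le j\le3),\qquad \partial_yP\ge-C,\\
P/y\asymp\coth\omega t,\qquad |\partial_yP|+|\partial_{yy}P|\le C\coth\omega t .
\end{gathered}
\end{equation}
For $t\ge1$,
\begin{equation}\label{a2}
|P-P_\infty|\le C|y|e^{-2\omega t},\qquad|\partial_yP-P_\infty'|\le Ce^{-2\omega t}.
\end{equation}
Finally, there is a real $f_*$ such that
\begin{equation}\label{a3}
|f(t,0)-f_*|\le Ce^{-\omega t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_0:=e^{-2w}+u^2$, so that $Q\asymp Q_0$. Let $N:=(1+e^{-2w})^{-1/2}$. Then
\[
\int_0^1\!du\,e^{-2w}Q_0^{-3/2}=N,\qquad uQ_0^{-1/2}\le N\quad(0\le u\le1).
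\]
In particular $\partial_w\Theta\asymp N$. Let $\langle y\rangle:=(1+y^2)^{1/2}$ and $\mathsf D:=\langle y\rangle\partial_y$. For $j\ge1$ we have $|\mathsf D^jQ|\le Cu^3\langle y\rangle\mathbf 1_{\{u|y|\le C\}}$. Consequently
\[
|\mathsf D^j\partial_w^iQ^{-1/2}|\le
\begin{cases}Cu\langle y\rangle\mathbf 1_{\{u|y|\le C\}}\,Q_0^{-1/2}&\text{if }j\ge1,\\[2pt]
Ce^{-2w}Q_0^{-3/2}&\text{if }i\ge1,\end{cases}
\]
with constants depending on $i,j$. Integrating, $|\mathsf D^j\partial_w^i\Theta|\le CN$ whenever $i+j\ge1$.

Let $\mc A$ be the algebra of functions of $(y,w)$ that are bounded together with all their $\mathsf D^j\partial_w^i$ derivatives. It contains $\partial_w\log N$, $\mathsf D\Theta/N$, $\partial_w\Theta/N$ and $N\sqrt{e^{-2w}+n^2}$. The last two are bounded below by a positive constant. At fixed $t$ we have $\mathsf Dw=-\mathsf D\Theta/\partial_w\Theta\in\mc A$. So the total derivative $\mathsf D$ at fixed $t$ preserves $\mc A$, and $\langle y\rangle^j\partial_y^jw$ is bounded for each $j\ge1$.

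Next, $\Theta(y,w)\asymp\Theta(0,w)=\arcsinh e^w$, and
\[
|\Theta(y,w)-\Theta(0,w)|\le C\int_\R\frac{dy'}{|y'|}\,|n(y')^2-1|\le C .
\]
Hence $e^w\asymp\sinh\omega t$ and $N\asymp\tanh\omega t$. By \eqref{PJ}, both $\log J-w$ and $NP/y$ belong to $\mc A$. This gives \eqref{a1}, except for the lower bound on $\partial_yP$ at small times. There $\partial_yP=J'/J>0$, because $\tU''$ is bounded. The inequality $PP_\infty\ge P_\infty^2$ and the bounds \eqref{a2} are read off \eqref{PJ}.

At $y=0$ we have $\partial_w\Theta=N$. For $i,j\ge1$ we also have
\[
|\partial_y^j\partial_w^i\Theta(0,w)|\le C\int_0^1\!du\,ue^{-2w}Q_0^{-3/2}\le Ce^{-w}.
\]
So each derivative of $\Theta$ of positive order at $(0,w)$ converges, at rate $e^{-w}$, as $w\to\infty$. By \eqref{PJ}, $f(t,0)$ is a smooth function of finitely many of these derivatives and of $e^{-2w}$. This proves \eqref{a3}.
\end{proof}

Now fix $d>0$ and regard $v,P,J,S$ at $y=d$ as functions of $t$. Put $p_0:=P_\infty(d)$ and $n_1:=n'(0)$. Let $m_s$ solve $m_s'=-P_\infty(m_s)$ with $m_0=d$, and set $b:=\lim_{s\to\infty}e^{\omega s}m_s$ and $A:=\omega b^2$. For the potentials chosen in Proposition~\ref{p:h}, these quantities coincide with those of Section~2.

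\begin{lemma}\label{l:a2}
We have $J=P/|v'|$ and $S=S_\infty(d)+W$, where $W(t):=\frac12\int_t^\infty v^2$. For $t\ge1$,
\begin{equation}\label{a4}
\begin{aligned}
v&=2\omega be^{-\omega t}\big[1+4n_1be^{-\omega t}+O(te^{-2\omega t})\big],\\
|v'|&=2\omega^2be^{-\omega t}\big[1+8n_1be^{-\omega t}+O(te^{-2\omega t})\big].
\end{aligned}
\end{equation}
The classical path $\psi_s$ from $d$ to $0$ of duration $t$ satisfies
\begin{equation}\label{a5}
0\le m_s-\psi_s\le Ce^{-\omega t},\qquad 0\le s\le t .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow from $P\,dt+J\,dv=0$ at fixed $y$ and from $\partial_tS=-v^2/2$. Next, $Q^{-3/2}=Q_0^{-3/2}-3n_1d\,u^3Q_0^{-5/2}+O(u^4Q_0^{-5/2})$ and $\int_0^\infty u^3(1+u^2)^{-5/2}du=\frac23$. Hence, as $v\to0$,
\[
\partial_w\Theta=1-2n_1v/\omega+O(v^2|\log v|).
\]
As $w\to\infty$, the difference $\Theta-\arcsinh e^w$ tends to $\int_0^d(n(y)^{-1}-1)\,dy/y$. This integral equals $\log(b/d)$, as one sees by integrating the equation for $m_s$. Therefore
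\[
\omega t=\log(2\omega b/v)+2n_1v/\omega+O(v^2|\log v|).
\]
Since $|v'|=\omega v/\partial_w\Theta$, we obtain \eqref{a4}.

For \eqref{a5} we may take $t\ge1$. From $s=\int_{m_s}^dP_\infty^{-1}=\int_{\psi_s}^d(v^2+P_\infty^2)^{-1/2}$ we get $\psi_s\le m_s$ and
\[
\frac{m_s-\psi_s}{C(v+m_s)}\le\int_{m_s}^d\Big[\frac1{P_\infty}-\frac1{\sqrt{v^2+P_\infty^2}}\Big]\le\frac{Cv^2}{m_s^2}.
\]
So $m_s-\psi_s\le Cv$ if $m_s\ge v$. The same bound is obvious if $m_s<v$.
\end{proof}

\begin{lemma}\label{l:a3}
Let $T:=(2\omega)^{-1}\log\epsilon^{-1}$ and
\[
g(t):=\Big(\frac{p_0|v'(t)|e^{\omega t}}{2\omega^2bP(t)}\Big)^{1/2}e^{-W(t)/\epsilon}.
\]
For all $t>0$,
\begin{equation}\label{g1}
\begin{gathered}
g\asymp(t\wedge1)^{-1/2}e^{-W/\epsilon},\qquad P\asymp(t\wedge1)^{-1},\\
W\asymp\frac{e^{-2\omega t}}{t\wedge1},\qquad W''\ge ce^{-2\omega t}.
\end{gathered}
\end{equation}
For $t\ge1$ we have $P=p_0+O(e^{-2\omega t})$ and
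\begin{equation}\label{g2}
\begin{aligned}
g&=\big[1+4n_1be^{-\omega t}+O(te^{-2\omega t})\big]e^{-W/\epsilon},\\
W&=Ae^{-2\omega t}\big[1+\tfrac{16}3n_1be^{-\omega t}+O(te^{-2\omega t})\big],\\
W''&=4\omega^2Ae^{-2\omega t}\big[1+O(e^{-\omega t})\big].
\end{aligned}
\end{equation}
Moreover, for each fixed $a>0$,
\begin{gather}
g+Pg\le C\exp\{-ce^{-2\omega(t-T)}\}\qquad(t>0),\label{g3}\\
|g-1|+|P-p_0|\le e^{-c/\epsilon}\qquad(t\ge1/\epsilon),\label{g4}\\
\int_0^t\!ds\,(Pg)(s)\le Ctg(t),\qquad\int_0^t\!ds\,e^{-a(t-s)}(Pg)(s)\le C_ag(t)\qquad(t>0).\label{g5}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{g1} follow from \eqref{a1}, since $v\asymp1/\sinh\omega t$, $|v'|=P/J$ and $W''=v|v'|$. The expansions \eqref{g2} follow from \eqref{a4}, and \eqref{g3}, \eqref{g4} are direct consequences of \eqref{g1}, \eqref{g2}. For $s\le t\le1$ we have $(Pg)(s)\le Ct^{1/2}|W'(s)|e^{-W(s)/\epsilon}$, whose integral over $(0,t)$ is at most $C\epsilon tg(t)$. For $1\le s\le t$ we have $(Pg)(s)\le Cg(t)$, because $W$ is decreasing. These two bounds give \eqref{g5}.
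\end{proof}

\end{document}
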